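# Locally constant functors: a short proof by a retract argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cisinski proved that a functor between small categories whose nerve is a weak equivalence induces an equivalence on homotopy categories of locally constant diagrams, in any cocomplete model category or derivator. His proof rests on the minimality theorem for basic localizers, conjectured by Grothendieck. We give a direct proof. Up to functors covered by an elementary form of Quillen's Theorem A, every functor $u$ is a retract of $\mathrm{Ex}^\infty Nu$, which is a homotopy equivalence whenever $Nu$ is a weak equivalence. The same idea gives a short proof of the minimality theorem itself.

## 1. Introduction

### The theorem

Write $e$ for the terminal category and $N$ for the nerve. For $u:A\to B$ and $b\in B$, write $A/b$ for the comma category of pairs $(a,\beta:ua\to b)$.

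Let $\mathbb D:\mathrm{Cat}^{op}\to\mathrm{CAT}$ be a 2-functor. The main example is
$$\mathbb D(A)=\mathrm{Ho}([A,\mathcal V]),$$
where $\mathcal V$ is a Quillen model category with small colimits and the termwise weak equivalences are inverted.

An object $F\in\mathbb D(A)$ has values $F_a\in\mathbb D(e)$, and each arrow $\alpha:a\to a'$ gives a map $F_\alpha:F_a\to F_{a'}$. We call $F$ *locally constant* if every $F_\alpha$ is invertible. These objects form a full subcategory $\mathrm{LC}(A)$ of $\mathbb D(A)$.

For $X\in\mathbb D(e)$, let $X_A\in\mathbb D(A)$ be its restriction along $A\to e$. A *cocone* on $F$ is a morphism $F\to X_A$. It is *universal* if every cocone $F\to Y_A$ factors through it by a unique map $X\to Y$.

We assume two of the defining properties of a derivator.

- **(D1)** A morphism of $\mathbb D(A)$ is invertible if it is invertible at each object of $A$.
- **(D2)** Each restriction functor $u^*:\mathbb D(B)\to\mathbb D(A)$ has a left adjoint $u_!$, which is computed pointwise. That is, for the projection $\pi:A/b\to A$, the unit $\eta$ and the canonical transformation $u\pi\Rightarrow b$ give a universal cocone
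$$\pi^*F\longrightarrow\pi^*u^*u_!F\longrightarrow\big((u_!F)_b\big)_{A/b}.$$

For model categories these are standard facts [2, 15]. The appendix derives them from textbook material.

**Theorem 1** (Cisinski [5, Theorem 1.3 and Corollary 3.7]). *Let $\mathbb D$ satisfy (D1) and (D2). If $u:A\to B$ is a functor between small categories and $Nu$ is a weak equivalence, then*
$$u^*:\mathrm{LC}(B)\longrightarrow\mathrm{LC}(A)$$
*is an equivalence of categories.*

This covers every derivator and every model category with small colimits. No cofibrant generation, properness, enrichment or functorial factorization is assumed.

### Previous proofs

Cisinski [5] shows that the functors inducing equivalences on $\mathrm{LC}$ form a weak basic localizer. He then invokes his theorem that every weak basic localizer contains all functors whose nerve is a weak equivalence [4, Theorem 6.1.18]; see also [3]. That theorem carries the main difficulty. His proof for derivators also uses Bousfield localization and the universal property of the derivator of simplicial presheaves.

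For model categories there is a second route. One identifies $\mathrm{Ho}([A,\mathcal V])$ with the homotopy category of functors from $NA$ to the $\infty$-categorical localization of $\mathcal V$ [6, §7.9]. One then uses that inverting all arrows of $A$ gives the homotopy type of $NA$. This deduction is short, but it requires the rectification theorem and the localization theory of $\infty$-categories. It does not apply to abstract derivators.

The statement for constant coefficients goes back to Heller [10] and Cisinski [4]; see [9, §3]. Batanin and White [1, §9] treat variants for other localizers.

### What is new

The new step is a natural factorization
$$\Delta/A\longrightarrow E(A)\longrightarrow S(A).$$
Here $\Delta/A$ is the category of simplices of $A$, and $E(A)$ and $S(A)$ are two categories of subdivided simplices of $A$. Inspecting comma categories shows that the composite induces an equivalence on $\mathrm{LC}$, and that $E(A)$ is a model of $\mathrm{Ex}^\infty NA$. The theorem follows because a retract of an equivalence is an equivalence. To my knowledge this argument has not appeared before.

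The proof occupies Sections 2 and 3. It uses no minimality theorem, rectification, Bousfield localization or gluing of diagrams along cell attachments. Its only input about weak equivalences of simplicial sets is Kan's classical theorem.

> **(K)** If $f$ is a weak equivalence of simplicial sets, then $\mathrm{Ex}^\infty f$ is a simplicial homotopy equivalence.

Indeed, $\mathrm{Ex}^\infty X$ is a Kan complex and the natural map $\iota_X:X\to\mathrm{Ex}^\infty X$ is a weak equivalence ([12], [8, Theorem III.4.8]). A weak equivalence between Kan complexes is a homotopy equivalence.

The preparatory Lemmas 2 and 3 are known, and we prove them in full. Lemma 2(b) is Cisinski's form [5, Proposition 1.16] of Quillen's Theorem A [14]. The comma-category calculations follow the methods of Quillen and Grothendieck; see [13]. Section 4 contains complements that are not needed for Theorem 1.

## 2. Two elementary lemmas

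Let $W$ be the class of functors $u$ such that $u^*$ is an equivalence on $\mathrm{LC}$. It has the two-out-of-three property.

Call a category $C$ *aspherical* if it is nonempty and $C\to e$ lies in $W$. Call $C$ *strongly contractible* if a finite zigzag of natural transformations joins $\mathrm{id}_C$ to the constant functor at some object. A category with a terminal object is strongly contractible.

**Lemma 2.**

(a) *A strongly contractible category is aspherical.*

(b) *If $u:A\to B$ is a functor and every $A/b$ is aspherical, then $u\in W$.*

*Proof.* (a) By (D1), a natural transformation $f\Rightarrow g$ induces an isomorphism $f^*\cong g^*$ on locally constant objects. So $C\to e$ and the chosen object $e\to C$ induce inverse equivalences.

(b) Let $C$ be aspherical and $G\in\mathrm{LC}(C)$. There is an isomorphism $G\to X_C$, and it is a universal cocone because $X\mapsto X_C$ is fully faithful. Hence every universal cocone on $G$ is invertible.

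Apply this to the cocone in (D2), with $F\in\mathrm{LC}(A)$. Its value at $(a,\beta:ua\to b)$ is the composite
$$F_a\xrightarrow{\ \eta_a\ }(u_!F)_{ua}\xrightarrow{\ (u_!F)_\beta\ }(u_!F)_b,$$
which is therefore invertible. Taking $\beta=\mathrm{id}$ and using (D1) shows that the unit $\eta$ is invertible at $F$. It follows that $(u_!F)_\beta$ is invertible for every $\beta:ua\to b$.

Every $b$ receives such an arrow $\beta$, since $A/b$ is nonempty. For any $\gamma:b\to b'$, both $(u_!F)_\beta$ and $(u_!F)_{\gamma\beta}$ are invertible, and so is $(u_!F)_\gamma$. Thus $u_!F$ is locally constant.

Finally, let $G\in\mathrm{LC}(B)$. By the triangle identity, the counit $u_!u^*G\to G$ is invertible at each object $ua$. Its source and target are locally constant, so it is invertible at each $b$, and hence invertible. Thus $u_!$ and $u^*$ restrict to inverse equivalences on $\mathrm{LC}$. ∎

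For a simplicial set $X$, let $\Delta/X$ be its category of simplices. We abbreviate $\Delta/NA$ to $\Delta/A$; its objects are the functors $x:[m]\to A$.

For a poset $P$, let $\mathrm{sd}\,P$ be the poset of nonempty finite chains in $P$, ordered by inclusion. Taking images of chains makes $\mathrm{sd}$ a functor, and $\max:\mathrm{sd}\,P\to P$ is natural.

**Lemma 3.**

(a) *If $C$ has a terminal object, then $\Delta/C$ is aspherical.*

(b) *The last-vertex functor $\ell_A:\Delta/A\to A$, $x\mapsto x(m)$, lies in $W$.*

(c) *Each category $\Delta/\mathrm{sd}^n[m]$ is aspherical.*

(d) *If $f$ is a simplicial homotopy equivalence, then $\Delta/f\in W$.*

*Proof.* (a) Let $t$ be terminal. Appending $t$ to a simplex defines an endofunctor $c$ of $\Delta/C$. The inclusions of the original simplex and of the new vertex give natural transformations
$$\mathrm{id}\Longrightarrow c\Longleftarrow t.\tag{1}$$
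So $\Delta/C$ is strongly contractible.

(b) The comma category of $\ell_A$ over $a$ is $\Delta/(A/a)$. Apply (a) and Lemma 2(b).

(c) The comma category of $\max:\mathrm{sd}\,P\to P$ over $z$ is $\mathrm{sd}(P_{\le z})$. It is strongly contractible via $\sigma\subseteq\sigma\cup\{z\}\supseteq\{z\}$, so $\max\in W$. Hence every arrow in
$$\Delta/\mathrm{sd}^n[m]\to\mathrm{sd}^n[m]\to\mathrm{sd}^{n-1}[m]\to\cdots\to[m]\to e$$
lies in $W$.

(d) The comma category of the projection $\Delta/(X\times\Delta^1)\to\Delta/X$ over an $m$-simplex is $\Delta/([m]\times[1])$. By (a) and Lemma 2(b), the projection lies in $W$. Its two end sections therefore induce isomorphic functors on $\mathrm{LC}$. So homotopic maps induce isomorphic functors, and homotopy equivalences induce equivalences. ∎

## 3. The retract argument

### Simplices of $\mathrm{Ex}^\infty NA$

Recall that $(\mathrm{Ex}\,Y)_m=\mathrm{Hom}(N\mathrm{sd}[m],Y)$. Precomposition with $\max:\mathrm{sd}[m]\to[m]$ defines a map $Y\to\mathrm{Ex}\,Y$. This map is injective, because $\max$ has the section $i\mapsto\{0,\dots,i\}$. By definition, $\mathrm{Ex}^\infty Y$ is the union of
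$$Y\subseteq\mathrm{Ex}\,Y\subseteq\mathrm{Ex}(\mathrm{Ex}\,Y)\subseteq\cdots.$$

For a poset $P$, the natural map $\operatorname{colim}_{[m]\to P}N\mathrm{sd}[m]\to N\mathrm{sd}\,P$ is an isomorphism. Indeed, a simplex $\sigma_0\subseteq\dots\subseteq\sigma_d$ of the target is represented on the chain $\sigma_d\hookrightarrow P$. Any other representative $\sigma'_0\subseteq\dots\subseteq\sigma'_d\subseteq[m]$ is identified with this one through $[m]\hookleftarrow\sigma'_d\twoheadrightarrow\sigma_d$.

Hence $\mathrm{Hom}(NP,\mathrm{Ex}\,Y)=\mathrm{Hom}(N\mathrm{sd}\,P,Y)$. Iterating gives the familiar formula
$$(\mathrm{Ex}^nNA)_m=\{\text{functors }\mathrm{sd}^n[m]\to A\}.\tag{2}$$
The inclusion $\mathrm{Ex}^nNA\subseteq\mathrm{Ex}^{n+1}NA$ is precomposition with $\mathrm{sd}^n(\max):\mathrm{sd}^{n+1}[m]\to\mathrm{sd}^n[m]$. These transition maps are natural in $[m]$, so they define a functor
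$$\mathbb N^{op}\times\Delta\longrightarrow\mathrm{Cat},\qquad(n,[m])\longmapsto\mathrm{sd}^n[m].\tag{3}$$
Here $\mathbb N^{op}$ has one arrow $n'\to n$ whenever $n'\ge n$.

### Two categories of subdivided simplices

Define small categories $E(A)$ and $S(A)$ with the same objects, namely the triples
$$(n,m,f),\qquad f:\mathrm{sd}^n[m]\to A.$$
They differ in their morphisms $(n',m',f')\to(n,m,f)$.

- In $S(A)$, a morphism is any functor $g:\mathrm{sd}^{n'}[m']\to\mathrm{sd}^n[m]$ with $fg=f'$.
- In $E(A)$, a morphism is an arrow $(n',[m'])\to(n,[m])$ of $\mathbb N^{op}\times\Delta$ whose image $g$ under (3) satisfies $fg=f'$.

There are functors, natural in $A$,
$$\Delta/A\xrightarrow{\ j_A\ }E(A)\xrightarrow{\ k_A\ }S(A).$$
The functor $j_A$ is the inclusion of the objects with $n=0$. The functor $k_A$ is the identity on objects and applies (3) to morphisms. Formula (2) gives another natural functor
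$$p_A:E(A)\longrightarrow\Delta/\mathrm{Ex}^\infty NA,$$
which regards $f$ as an $m$-simplex and forgets $n$.

**Lemma 4.** *The functors $k_Aj_A$ and $p_A$ lie in $W$.*

*Proof.* We apply Lemma 2(b) to each.

An object of the comma category of $k_Aj_A$ over $(n,m,f)$ is just a functor $[d]\to\mathrm{sd}^n[m]$, since the map $[d]\to A$ is then determined. So this comma category is $\Delta/\mathrm{sd}^n[m]$, which is aspherical by Lemma 3(c).

Now let $x$ be an $m$-simplex of $\mathrm{Ex}^\infty NA$, and choose $n_0$ with $x\in\mathrm{Ex}^{n_0}NA$. The comma category of $p_A$ over $x$ is the full subcategory of $\mathbb N^{op}\times(\Delta/[m])$ on the pairs
$$(n,\ \theta:[d]\to[m])\qquad\text{with}\qquad\theta^*x\in\mathrm{Ex}^nNA.$$
It is strongly contractible via the natural arrows
$$(n,\theta)\longleftarrow(\max(n,n_0),\theta)\longrightarrow(n_0,\mathrm{id}_{[m]}).\qquad∎$$

### Proof of Theorem 1

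The functor $u$ induces a commutative diagram
$$
\begin{array}{ccccc}
\Delta/A&\xrightarrow{\ j_A\ }&E(A)&\xrightarrow{\ k_A\ }&S(A)\\
{\scriptstyle u_0}\big\downarrow&&{\scriptstyle u_1}\big\downarrow&&{\scriptstyle u_2}\big\downarrow\\
\Delta/B&\xrightarrow{\ j_B\ }&E(B)&\xrightarrow{\ k_B\ }&S(B).
\end{array}\tag{4}
$$
By (K) and Lemma 3(d), the functor $\Delta/\mathrm{Ex}^\infty Nu$ lies in $W$. Since $p_A,p_B\in W$, it follows that $u_1\in W$. Both horizontal composites lie in $W$ by Lemma 4. So $u_0^*$ is, up to isomorphism, a retract of the equivalence $u_1^*$.

In detail, apply $\mathrm{LC}$ to (4), and understand inverses up to natural isomorphism.

- The functor $j_A^*$ has a right inverse, and $u_0^*j_B^*=j_A^*u_1^*$. So $u_0^*$ has a right inverse.
- The functor $k_B^*$ has a left inverse, and $k_A^*u_2^*=u_1^*k_B^*$. So $u_2^*$ has a left inverse. The horizontal composites identify $u_2^*$ with $u_0^*$ up to equivalence, so $u_0^*$ has a left inverse too.

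Thus $u_0\in W$. Since $u\ell_A=\ell_Bu_0$, Lemma 3(b) gives $u\in W$. ∎

## 4. Complements

### The converse

As noted in [5, Corollary 1.17], the conclusion of Theorem 1 for $\mathcal V=\mathrm{sSet}$ forces $Nu$ to be a weak equivalence. The diagram $a\mapsto N(A/a)$ is a projectively cofibrant replacement of the constant point, and its colimit is $NA$. Hence
$$\mathrm{Hom}_{\mathrm{LC}(A)}(*_A,K_A)\cong\mathrm{Hom}_{\mathrm{Ho}(\mathrm{sSet})}(NA,K),$$
naturally in $A$. If $u^*$ is fully faithful, the Yoneda lemma shows that $Nu$ is invertible in $\mathrm{Ho}(\mathrm{sSet})$.

### The minimality theorem

The construction of Section 3 also proves the theorem on which the original argument relied. A *weak basic localizer* is a class $W$ of functors between small categories with the following properties.

- **(La)** It contains the identities and has the two-out-of-three property. If $ri=\mathrm{id}$ and $ir\in W$, then $i\in W$.
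- **(Lb)** If $C$ has a terminal object, then $C\to e$ lies in $W$.
- **(Lc)** If all the functors $A/b\to B/b$ induced by $u:A\to B$ lie in $W$, then $u\in W$.

Let $W_\infty$ be the class of functors whose nerve is a weak equivalence. It satisfies (La) and (Lb), and (Lc) is Quillen's Theorem A [14].

**Theorem 5** (Cisinski [4, Theorem 6.1.18]). *Every weak basic localizer $W$ contains $W_\infty$.*

Some extra work is needed because (La) is weaker than closure under retracts. We use the classical natural weak equivalence $\tau_X:N(\Delta/X)\to X$ [11, Theorem 18.9.3]. It sends a simplex $\Delta^{m_0}\to\dots\to\Delta^{m_d}\xrightarrow{x}X$ to $\varphi^*x$, where $\varphi:[d]\to[m_d]$ sends $i$ to the image of the last vertex of $[m_i]$. The maps $\varphi$ form a natural transformation
$$\Delta/\tau_X\Longrightarrow\ell_{\Delta/X}.\tag{5}$$

*Proof.* Replacing $W$ by $W\cap W_\infty$, we may assume $W\subseteq W_\infty$. Define "aspherical" using this $W$.

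*Step 1: the lemmas carry over.* Lemma 2(b) follows directly from the axioms. It shows that each projection $C\times[1]\to C$ lies in $W$. Hence, given $f\Rightarrow g$, we have $f\in W$ if and only if $g\in W$. Together with (La), this gives Lemma 2(a). The proofs of Lemmas 3(a)–(c) and 4 now apply unchanged.

The proof of Lemma 3(d) shows that $\Delta/h\in W$ whenever $h$ is homotopic to an identity. A trivial Kan fibration $r$ has a section $s$ with $sr$ homotopic to the identity, so $\Delta/s$ and $\Delta/r$ lie in $W$ by (La). By the mapping path space factorization, a weak equivalence $f$ between Kan complexes is a section of a trivial fibration followed by a trivial fibration. So $\Delta/f\in W$ for every such $f$.

As before, it follows that $u_1\in W$ in (4) whenever $u\in W_\infty$.

*Step 2: good categories.* Call $A$ *good* if $j_A\in W$. Since $p_Aj_A=\Delta/\iota_{NA}$, this is equivalent to $\Delta/\iota_{NA}\in W$. The same identity and the weak equivalence $\tau$ show that $j_A\in W_\infty$ for every $A$. The left square of (4) gives two facts.

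(i) A functor in $W_\infty$ between good categories lies in $W$.

(ii) If $A\to B$ lies in $W$, then $A$ is good if and only if $B$ is good.

By (i), it suffices to prove that every category is good.

*Step 3: $E(A)$ is good.* Let $K$ be a Kan complex and put $C=\Delta/K$. By (5), $\Delta/\tau_K\in W$. In the identity
$$\mathrm{Ex}^\infty(\tau_K)\circ\iota_{NC}=\iota_K\circ\tau_K,$$
both $\mathrm{Ex}^\infty(\tau_K)$ and $\iota_K$ are weak equivalences between Kan complexes. By Step 1 and two-out-of-three, $C$ is good. Taking $K=\mathrm{Ex}^\infty NA$ and applying (ii) to $p_A$ shows that $E(A)$ is good.

*Step 4: a strict retraction.* Write $j=j_A$ and $k=k_A$. Let $T$ be the comma category of triples
$$(x\in\Delta/A,\quad y\in E(A),\quad g:kjx\to ky).$$
It has projections $r:T\to\Delta/A$ and $q:T\to E(A)$. The functor $i(x)=(x,jx,\mathrm{id})$ satisfies $ri=\mathrm{id}$ and $qi=j$.

For $y=(n,m,f)$, composition defines a functor
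$$T/y\longrightarrow(\Delta/A)/ky=\Delta/\mathrm{sd}^n[m].$$
It has the right adjoint $(x,g)\mapsto((x,y,g),\mathrm{id}_y)$. So its comma categories have terminal objects, and it lies in $W$. Hence $T/y$ is aspherical and $q\in W$. By (ii), $T$ is good.

Since $q$ and $j$ lie in $W_\infty$, so do $i$ and $r$. By (i), the endofunctor $ir$ of $T$ lies in $W$. Then $i\in W$ by (La), and so $j=qi\in W$. Thus $A$ is good. ∎

## Appendix. Properties (D1) and (D2) for model categories

This material is known [2, 15], as is the method of reduction to direct categories; see also [7]. We include it to show that the model category case of Theorem 1 needs only textbook results.

Let $\mathcal V$ be a model category with small colimits. A small category $I$ is *direct* if its objects have degrees in $\mathbb N$ and every nonidentity arrow raises degree. We use the following facts.

- For direct $I$, the category $[I,\mathcal V]$ is a model category with termwise weak equivalences and fibrations. A diagram is cofibrant exactly when its latching maps are cofibrations, and $\operatorname{colim}_I$ preserves weak equivalences between cofibrant diagrams [16, §5.1]. The proof, by induction on degree, needs neither functorial factorizations nor infinite limits.
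- In any model category, a map that becomes invertible in the homotopy category is a weak equivalence. The homotopy category is equivalent to the localization of the subcategory of cofibrant objects. A functor inverting weak equivalences between cofibrant objects has a left derived functor, which agrees with it on cofibrant objects [17, Chapter I, §§1, 4, 5].

**Direct sources.** Let $v:I\to B$ with $I$ direct. Each $I/b$ is direct, and restriction to $I/b$ preserves latching maps, hence cofibrant diagrams. So the ordinary Kan extension, given by $(\mathrm{Lan}_vF)_b=\operatorname{colim}_{I/b}F$, preserves weak equivalences between cofibrant diagrams. Let $v_!$ be its left derived functor.

The ordinary unit on cofibrant diagrams and the composite $v_!v^*G\to\mathrm{Lan}_vv^*G\to G$ descend to the localizations and inherit the triangle identities. Thus $v_!$ is left adjoint to $v^*$.

For cofibrant $F$, the cocone in (D2) is the ordinary colimit cocone of a cofibrant diagram on $I/b$. This is the unit of the adjunction just constructed for $I/b\to e$, so it is universal. Hence (D2) holds for $v$.

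Property (D1) holds for $I$ because every morphism of $\mathbb D(I)$ is, up to isomorphism, an actual map of diagrams.

**Reduction to direct sources.** For any small $A$, let $A'\subseteq\Delta/A$ be the subcategory with all objects and only the injective maps $[d]\to[m]$. It is direct. We claim that the last-vertex functor $\ell:A'\to A$ induces a fully faithful functor $\ell^*:\mathbb D(A)\to\mathbb D(A')$.

The counit $\ell_!\ell^*F\to F$ is represented by an actual map of diagrams, so it suffices to show that it is invertible at each $a$. Put $J=A'/a=(A/a)'$, and let $G$ be the restriction of $F$ to $J$. The counit at $a$ carries the universal cocone on $G$ to the evident cocone $\gamma:G\to(F_a)_J$. So we must show that $\gamma$ is universal.

The transformations (1), with $t=(a,\mathrm{id})$, restrict to $J$. We have $c^*G=(F_a)_J$, and on $G$ the two transformations induce $\gamma$ and the identity respectively. For any cocone $\phi:G\to Y_J$, naturality therefore gives
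$$\phi=c^*\phi\circ\gamma\qquad\text{and}\qquad c^*\phi=(\phi_t)_J.$$
So $\phi$ factors through $\gamma$. The factorization is unique because $\gamma_t=\mathrm{id}$. This proves the claim.

Since $\ell^*$ reflects isomorphisms, (D1) for $A$ follows from (D1) for $A'$. For $u:A\to B$, full faithfulness shows that $u_!=(u\ell)_!\ell^*$ is left adjoint to $u^*$. Restriction along $(A/b)'\to A/b$ is fully faithful, and it carries the cocone in (D2) for $u$ to the corresponding cocone for $u\ell$ on $A'/b=(A/b)'$. The latter is universal, so the former is too. ∎
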